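\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Manifolds without generalized complex structures of odd type}
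\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A manifold of dimension divisible by four has a generalized almost complex structure of odd type precisely when it is almost complex for both of its orientations. We show that this condition does not guarantee an integrable structure. In each dimension $16l+4$, $l\geq 1$, we construct infinitely many closed, simply connected manifolds which satisfy it and carry no generalized complex structure of odd type, for any twisting three-form. A vanishing theorem for complex Lie algebroids imposes an equation on Chern numbers, and a $2$-adic computation in K-theory shows that no homotopy class of odd type on our manifolds solves it.
\end{abstract}

\tableofcontents

\section*{Introduction}

A generalized complex structure~\cite{Hit,Gua} equips each tangent space of a manifold with a symplectic subspace and a complex structure on the quotient. The complex dimension of this quotient, called the type, may jump, but its parity is constant. The existence problem therefore has an even half and an odd half, and each has a necessary condition coming from homotopy theory. When the dimension is divisible by four, the even half contains both complex and symplectic structures and requires an almost complex structure. The odd half contains neither, and requires an almost complex structure for each orientation. The basic question is whether these conditions are sufficient. In dimension four, Chen and Nie~\cite{CN} showed that the odd problem is the existence problem for transversely holomorphic foliations by surfaces, and Cavalcanti and Wensink~\cite{CW} found almost complex manifolds with no structure that is stable or of constant type. In higher dimensions we know of no earlier example of a closed manifold which meets the condition for one parity but has no integrable structure of that parity.

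In this paper we answer the question in the negative for odd type. In every dimension $16l+4$ with $l\geq1$ we construct infinitely many closed, simply connected manifolds which have generalized almost complex structures of odd type, none of them integrable (Theorem~\ref{main}). Nothing is assumed about the twisting three-form or about the way the type changes. The smallest of our examples is the $20$-manifold
\[
\big((\CC P^2\#\CC P^2)\times N\big)\ \#\ 140\,(S^3\times S^{17}),
\]
where $N$ is a $7$-connected $16$-manifold with intersection form $E_8$. The method does not obstruct the existence of structures of even type on any almost complex manifold.

The proof has two parts. A generalized almost complex structure on a $2n$-manifold determines two almost complex structures $I_+$ and $I_-$ up to homotopy, and we show first that integrability forces an equation between the classes $c_1(I_\pm)$ and $c_{n-1}(I_\pm)$ (Theorem~\ref{identity}). For constant type this follows from Bott's vanishing theorem~\cite{Bott}. To allow type change, we work on the complexified cotangent bundle and show that the characteristic variety of the structure behaves in cohomology like a Lagrangian. This idea comes from the vanishing theorems for Chern characters of quantizable sheaves due to Baranovsky and Ginzburg~\cite{BG,Bar}, which rest on the Riemann--Roch theorem of Bressler, Nest and Tsygan~\cite{BNT}. Those results concern algebraic or complex manifolds, so we give a direct proof in the smooth category. It uses the Koszul--Brylinski differential~\cite{Kos,Bry} and the $\mathfrak{sl}_2$ action of symplectic Hodge theory~\cite{Mat,Yan}.

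The equation excludes individual homotopy classes. It is much harder to make it exclude a manifold, because it holds whenever $c_1(I_+)+c_1(I_-)=0$, and one can often arrange this by changing the higher Chern classes. The second part of the proof is the construction of manifolds on which every such change is too divisible by $2$ to help.

\medskip
\noindent\emph{Organization of the paper:}

\noindent In Section~\ref{sec1} we attach a relative cohomology class to a complex Lie algebroid (\S\ref{symbol}), represent it by a residue (\S\ref{supports}--\ref{residue}), and prove the vanishing theorem (\S\ref{vanishing}). In Section~\ref{sec2} we recall the pair $I_\pm$ (\S\ref{pair}) and derive the equation (\S\ref{chernid}). Section~\ref{sec3} is topological. We construct the manifold $N$ (\S\ref{sixteen}), bound the characteristic numbers of all vector bundles on its powers (\S\ref{divis}), determine the stable complex structures on our examples (\S\ref{stable}), and prove the main theorem (\S\ref{nonexist}).

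\section{A vanishing theorem for complex Lie algebroids}\label{sec1}

In this section $M$ is a closed connected manifold of dimension $r$, and $L$ is a complex Lie algebroid on $M$ whose rank is also $r$. Its anchor $\rho:L\to T_\CC M$ may have varying rank. We write $d_L$ for the de Rham differential of $L$, and take cohomology with complex coefficients.

\subsection{The symbol class}\label{symbol}

Let $V=T^*_\CC M$, let $\sigma:V\to L^*$ be the transpose of $\rho$, and let $Z\subset V$ be the kernel of $\sigma$. Let $\theta\in H^{2r}(L^*,L^*\setminus M)$ be the Thom class.

\begin{definition}
The \emph{symbol class} of $L$ is $U=\sigma^*\theta\in H^{2r}(V,V\setminus Z)$.
\end{definition}

\begin{theorem}\label{vanish}
Let $B$ be a closed complex $2$-form on $M$ such that $\rho^*B=d_L\beta$ for some $\beta\in C^\infty(L^*)$. Then $[B]\cup U=0$ in $H^{2r+2}(V,V\setminus Z)$.
\end{theorem}

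\begin{example}
Let $F$ be a foliation of codimension $q$, let $E$ be a complex bundle of rank $q$ which is flat along $F$, and let $L=F_\CC\ltimes E$. Under the Thom isomorphism the theorem reads $[B]\cup c_q(E)=0$ for leafwise exact $B$. This is a case of Bott's theorem.
\end{example}

The proof uses functions and forms which are polynomial along the fibres of a complex vector bundle $E\to M$ of rank $r$. Let $\OO(E)=C^\infty(M,\mathrm{Sym}^\bullet E^*)$, viewed as an algebra of functions on $E$, and let $\Omega^\bullet(E)$ be the algebra of forms generated by these functions and their differentials. A connection on $E$ identifies $\Omega^p(E)$ with the sections of $\mathrm{Sym}^\bullet E^*\otimes\wedge^p(T^*_\CC M\oplus E^*)$, so $\Omega^p(E)$ is a projective $\OO(E)$-module.

Suppose that $\OO(E)$ has a Poisson bracket of the form $\{f,g\}=\Lambda(df\wedge dg)$, with $\Lambda$ linear over $\OO(E)$. Extend $\Lambda$ to all forms by contraction,
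\begin{equation}\label{contr}
\Lambda(df_1\wedge\dots\wedge df_p)=\sum_{i<j}(-1)^{i+j-1}\{f_i,f_j\}\,df_1\wedge\cdots\widehat{df_i}\cdots\widehat{df_j}\cdots\wedge df_p,
\end{equation}
and put $\delta=[\Lambda,d]$. The Jacobi identity says that $[\Lambda,\delta]=0$~\cite{Kos,Bry}. Commuting the equation $d^2=0$ with $\Lambda$ once and then twice gives $d\delta+\delta d=0$ and $\delta^2=0$.

\subsection{A family of differentials with supports}\label{supports}

Fix $f_1,\dots,f_m\in\OO(E)$, and let $E^\circ\subset E$ be the complement of their common zero set. For $I\subset\{1,\dots,m\}$ write $f_I=\prod_{i\in I}f_i$, and form the augmented \v{C}ech complex
\[
\check C^q(\Omega^p)=\bigoplus_{|I|=q}\Omega^p(E)[f_I^{-1}],\qquad q\geq0,
\]
with differential $\partial$. The operators $d$, $\Lambda$ and $\delta$ extend to the localizations and commute with $\partial$. We combine $d$ and $\delta$ using two commuting variables $s,t$, and obtain a complex
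\[
\cC^k(E)=\bigoplus_{q+i+j=k}\check C^q(\Omega^\bullet)\,s^it^j,\qquad D=\partial+(-1)^q(s\,d+t\,\delta).
\]
The form degree does not contribute to $k$. It enters instead in the \emph{weight} operator $\sh$, which acts on $\check C^q(\Omega^p)s^it^j$ by the integer $p-r+j-i$. Both $\sh$ and
\[
\sff=\Lambda-s\,\partial_t
\]
commute with $D$, the latter because $[\Lambda,sd+t\delta]=s\delta=[s\partial_t,sd+t\delta]$. They therefore act on the cohomology of $\cC^\bullet(E)$.

An element of $\Omega^p(E)[f_I^{-1}]$ defines a smooth form on the open set $\{f_I\neq0\}$. Setting $(s,t)=(1,0)$ thus maps $\cC^\bullet(E)$ to the augmented \v{C}ech--de~Rham complex of these sets, which computes $H^\bullet(E,E^\circ)$. This map commutes with the differentials. On a cochain of degree $k$ and weight zero, the surviving terms have $p=r+i$ and $q=k-i$, so we obtain
\[
\ev:\ \ker\big(\sh\,|\,H^k(\cC(E))\big)\longrightarrow H^{k+r}(E,E^\circ).
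\]

\begin{lemma}\label{sl2}
Suppose that there is a closed form $\omega\in\Omega^2(E)$ with $[\omega\wedge,\Lambda]=p-r$ on $\Omega^p(E)$. If $v\in H^k(\cC(E))$ satisfies $\sh v=\sff v=0$, then $[\omega]\cup\ev(v)=0$.
\end{lemma}
\begin{proof}
Since $\omega$ is closed, $[\omega\wedge,\delta]=[[\omega\wedge,\Lambda],d]=d$. Hence the operator
\[
\se=\omega\wedge{}-t\,\partial_s
\]
commutes with $D$. Moreover $[\se,\sff]=\sh$ and $[\sh,\se]=2\se$, and these relations give
\[
\sff\,\se^jv=-j(j-1)\,\se^{j-1}v.
\]
Only finitely many weights occur in $\cC^k(E)$, so $\se^jv=0$ for large $j$. Descending to $j=2$, we find $\se v=0$. Finally, at $t=0$ the operator $\se$ is multiplication by $\omega$.
\end{proof}

\subsection{The Thom class as a residue}\label{residue}

Write $\lambda_a\in\OO(L^*)$ for the linear function defined by a section $a$ of $L$. The algebra $\OO(L^*)$ has the linear Poisson bracket~\cite{Cou}
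\[
\{\lambda_a,\lambda_b\}=\lambda_{[a,b]},\qquad\{\lambda_a,f\}=\rho(a)f,\qquad\{f,g\}=0\qquad(f,g\in C^\infty(M,\CC)).
\]
Choose sections $a_1,\dots,a_m$ spanning every fibre of $L$, and build $\cC^\bullet(L^*)$ from the functions $\lambda_i=\lambda_{a_i}$. Their common zero set is the zero section.

\begin{proposition}\label{thom}
There is a class $\hat\tau\in H^r(\cC(L^*))$ with $\sh\hat\tau=\sff\hat\tau=0$ such that $\ev(\hat\tau)$ is a nonzero multiple of $\theta$.
\end{proposition}
\begin{proof}
\noindent{\bf Step 1.} We compute the cohomology of $\partial$. For $J\subset\{1,\dots,m\}$ with $|J|=r$, let $g_J$ be the Gram determinant of $(a_j)_{j\in J}$ for a Hermitian metric on $L$. Since $\sum_J g_J>0$, an element of a $C^\infty(M,\CC)$-module vanishes if it vanishes after inverting each $g_J$.

Fix $J$ and put $R=C^\infty(M,\CC)[g_J^{-1}]$. By Cramer's rule, $(a_j)_{j\in J}$ is an $R$-basis of $C^\infty(L)[g_J^{-1}]$. So $\OO(L^*)[g_J^{-1}]$ is the polynomial ring $R[\lambda_j:j\in J]$, and every $\lambda_a$ lies in the ideal $\mathfrak m$ generated by its variables.

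Let $\check C_J$ be the quotient of $\check C[g_J^{-1}]$ formed by the terms with $I\subset J$. The kernel of the projection is filtered by the size of $I\setminus J$. Its graded pieces are shifts of the complexes $\check C_J[\lambda_{I'}^{-1}]$, with $I'$ nonempty and disjoint from $J$. These are acyclic, because $\mathfrak m$ becomes the unit ideal when $\lambda_{I'}$ is inverted. Hence the projection is a quasi-isomorphism, and it commutes with $d$ and $\Lambda$.

For $p=0$, the complex $\check C_J$ is the tensor product over $R$ of the $r$ split injections $R[\lambda_j]\to R[\lambda_j^{\pm1}]$. Since $\Omega^p$ is projective, it follows that $\check C^\bullet(\Omega^p)$ has cohomology only in degree $r$. Call this group $\cH^p$. In $\cH^p[g_J^{-1}]$ each class is a fraction with denominator a power of $\lambda_J=\prod_{j\in J}\lambda_j$, and
\begin{equation}\label{killed}
[\alpha/\lambda_J]=0\qquad\text{for }\alpha\in\mathfrak m\,\Omega^p[g_J^{-1}].
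\end{equation}

\medskip
\noindent{\bf Step 2.} We construct the class. Choose a connection $\nabla$ on $L$ and put $\eta_a=d\lambda_a-\lambda_{\nabla a}$, where $\lambda_{\alpha\otimes b}=\lambda_b\,\alpha$. This $1$-form depends $C^\infty(M,\CC)$-linearly on $a$. Define $\tau\in\check C^r(\Omega^r)$ by
\[
\tau_J=\frac{\eta_{a_{j_1}}\wedge\dots\wedge\eta_{a_{j_r}}}{\lambda_J},\qquad J=\{j_1<\dots<j_r\}.
\]
Over a common denominator, each component of $\partial\tau$ has a numerator which is tensorial and alternating in $r+1$ sections of $L$. As $L$ has rank $r$, we get $\partial\tau=0$.

By~\eqref{killed}, the image of $[\tau]$ in $\cH^r[g_J^{-1}]$ is the class of $d\lambda_{j_1}\wedge\dots\wedge d\lambda_{j_r}/\lambda_J$. This form is closed. Its contraction with $\Lambda$ has zero class by~\eqref{contr} and~\eqref{killed}, since the brackets $\{\lambda_i,\lambda_j\}$ lie in $\mathfrak m$. Therefore
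\[
d[\tau]=0,\qquad\Lambda[\tau]=0,\qquad\delta[\tau]=0\qquad\text{in }\cH^\bullet.
\]
Now $\cC^\bullet(L^*)$ is the total complex of a double complex, graded by $q$ and $i+j$, whose $\partial$-cohomology lies in the row $q=r$. Setting $s=t=0$ therefore identifies $H^r(\cC(L^*))$ with $\ker d\cap\ker\delta\subset\cH^\bullet$, taking $\sff$ to $\Lambda$ and $\sh$ to $p-r$. The class $\hat\tau$ corresponding to $[\tau]$ is killed by $\sff$ and $\sh$.

\medskip
\noindent{\bf Step 3.} The group $H^{2r}(L^*,L^*\setminus M)$ is spanned by $\theta$, so it remains to see that $\ev(\hat\tau)$ is nonzero on one fibre $L^*_x\cong\CC^r$. Represent $\hat\tau$ by a cocycle of weight zero whose constant term in $s,t$ is $\tau$. The other terms surviving at $t=0$ have form degree greater than $r$. They restrict to holomorphic forms on open subsets of $\CC^r$, and so to zero. Choose $J$ with $g_J(x)\neq0$. On the subcover of $L^*_x\setminus0$ indexed by $J$, our cocycle is then $\bigwedge_{j\in J}d\lambda_j/\lambda_j$. This is a product of $r$ generators of $H^2(\CC,\CC\setminus0)$, and hence generates $H^{2r}(\CC^r,\CC^r\setminus0)$.
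\end{proof}

\subsection{Twisting the cotangent bundle}\label{vanishing}

\begin{proof}[Proof of Theorem~\ref{vanish}]
Write $p_X\in\OO(V)$ for the linear function defined by a complex vector field $X$, and give $\OO(V)$ the bracket
\[
\{p_X,p_Y\}=p_{[X,Y]}-B(X,Y),\qquad\{p_X,f\}=Xf,\qquad\{f,g\}=0.
\]
If $B=d(\sum A_i\,dx^i)$ in a chart, the functions $P_i=p_i+A_i$ and $x^i$ satisfy the canonical commutation relations. So the bracket is Poisson, and the form
\[
\omega=\sum dP_i\wedge dx^i=d\big(\textstyle\sum p_i\,dx^i\big)+B
\]
satisfies the hypothesis of Lemma~\ref{sl2}. Since $\sum p_i\,dx^i$ is globally defined, $[\omega]=[B]$.

Consider the affine bundle map $\varphi=\sigma+\beta:V\to L^*$. We have $\varphi^*\lambda_a=p_{\rho(a)}+\beta(a)$, so that $\{\varphi^*\lambda_a,f\}=\rho(a)f$ and
\[
\{\varphi^*\lambda_a,\varphi^*\lambda_b\}-\varphi^*\lambda_{[a,b]}=(d_L\beta-\rho^*B)(a,b)=0.
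\]
Thus $\varphi^*$ preserves Poisson brackets, and by~\eqref{contr} it commutes with $\Lambda$ as well as with $d$. Build $\cC^\bullet(V)$ from the functions $\varphi^*\lambda_i$. Then $\varphi^*:\cC^\bullet(L^*)\to\cC^\bullet(V)$ is a chain map commuting with $\sh$, $\sff$ and $\ev$. Applying Lemma~\ref{sl2} to $\varphi^*\hat\tau$ gives
\[
[B]\cup\varphi^*\theta=0\qquad\text{in }H^{2r+2}(V,\{\varphi\neq0\}).
\]
To remove $\beta$, choose $C>\max|\beta|$ and let $V_C=\{|\sigma|>C\}$. The maps $\sigma+c\beta$, $0\leq c\leq1$, have no zeros on $V_C$, so $\varphi^*\theta$ and $U$ agree in $H^{2r}(V,V_C)$. The inclusion $V_C\subset V\setminus Z$ is a homotopy equivalence, by rescaling in the fibres, and the theorem follows.
\end{proof}

\section{Chern numbers of generalized complex manifolds}\label{sec2}

We follow~\cite{Gua}. A generalized almost complex structure on a $2n$-manifold $M$ is a complex structure $\JJ$ on $TM\oplus T^*M$ preserving the natural pairing. Let $L$ be its $+i$-eigenbundle and $\rho:L\to T_\CC M$ the projection. The \emph{type} of $\JJ$ at a point is $\dim_\CC\ker\rho$. We call $\JJ$ integrable, or a generalized complex structure, if $L$ is closed under the $H$-twisted Courant bracket for some closed real $3$-form $H$. In that case $L$ is a complex Lie algebroid of rank $2n$ with anchor $\rho$. This is the only consequence of integrability that we use.

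\subsection{The pair of almost complex structures}\label{pair}

Reducing the structure group from $U(n,n)$ to $U(n)\times U(n)$ gives a $\JJ$-invariant orthogonal splitting $TM\oplus T^*M=C_+\oplus C_-$ into a positive and a negative definite subbundle. These are the graphs of $b\pm g$, for a $2$-form $b$ and a Riemannian metric $g$. Define almost complex structures $I_\pm$ on $M$ by
\[
T^{0,1}_\pm=\rho\big(L\cap(C_\pm\otimes\CC)\big).
\]
Both are $g$-orthogonal. Writing $W_\pm$ for the bundle of $(0,1)$-forms of $I_\pm$, we have
\begin{equation}\label{split}
L\cong T^{0,1}_+\oplus T^{0,1}_-,\qquad L^*\cong W_+\oplus W_-,\qquad\sigma(\xi)=(\xi^{0,1}_+,\,\xi^{0,1}_-).
\end{equation}
The map $X\mapsto(gX)^{0,1}_\pm$ is a complex isomorphism $(TM,I_\pm)\cong W_\pm$. We write $M_\pm$ for $M$ with the orientation of $I_\pm$.

By~\eqref{split}, the type is $\dim(T^{0,1}_+\cap T^{0,1}_-)$. For maximal isotropic subspaces of $T_\CC M$, this dimension is congruent to $n$ modulo $2$ exactly when they lie in the same family, that is, when $M_+=M_-$. Conversely, any two almost complex structures may be deformed to be orthogonal for a common metric $g$, and they then define a structure $\JJ$ on the sum of the graphs of $\pm g$. We obtain the following well-known criterion.

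\begin{lemma}\label{formal}
Let $n$ be even. A generalized almost complex structure on a connected $2n$-manifold has odd type if and only if $I_+$ and $I_-$ induce opposite orientations. Such structures exist if and only if the manifold is almost complex for both orientations.
\end{lemma}

\subsection{The equation imposed by integrability}\label{chernid}

\begin{theorem}\label{identity}
Let $M$ be a closed connected generalized complex $2n$-manifold. If the pullback of $b\in H^2(M,\CC)$ to the cohomology of $L$ vanishes, then
\begin{equation}\label{eq}
\big\langle b\cup c_{n-1}(I_+),[M_+]\big\rangle=\big\langle b\cup c_{n-1}(I_-),[M_-]\big\rangle.
\end{equation}
In particular, \eqref{eq} holds for $b=c_1(I_+)+c_1(I_-)$.
\end{theorem}
\begin{proof}
For a bundle $E$ on $M$, write $\wt E$ for the bundle $E\boxtimes\OO(1)$ on $M\times\CC P^1$. The map $\sigma\otimes1:\wt V\to\wt{L^*}$ has kernel $\wt Z$, and pulls the Thom class back to $\wt U\in H^{4n}(\wt V,\wt V\setminus\wt Z)$. The pair $(\wt V,\wt V\setminus\wt Z)$ is a fibre bundle over $\CC P^1$ with fibre $(V,V\setminus Z)$, so there is an exact Wang sequence
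\[
H^{4n}(V,V\setminus Z)\xrightarrow{\ j_!\ }H^{4n+2}(\wt V,\wt V\setminus\wt Z)\longrightarrow H^{4n+2}(V,V\setminus Z),
\]
in which $j_!$ is the Gysin map of a fibre and the second map is restriction to a fibre. By Theorem~\ref{vanish}, the class $b\cup\wt U$ restricts to zero. Hence
\begin{equation}\label{gysin}
b\cup\wt U=j_!\,y\qquad\text{for some }y\in H^{4n}(V,V\setminus Z).
\end{equation}

By~\eqref{split}, $\sigma$ is injective on the subbundle $W_+\subset V$, with cokernel $W_-$. The restriction of $\wt U$ to $\wt W_+$ is therefore the Thom class of $\wt W_+$ multiplied by
\[
c_n(\wt W_-)=c_n(I_-)+c_{n-1}(I_-)\,c_1(\OO(1)).
\]
Restrict~\eqref{gysin} to $\wt W_+$ and integrate over the total space, orienting $M$ as $M_+$ and the fibres by their complex structure. Doing the same with the signs exchanged, we find
\begin{equation}\label{two}
\big\langle b\cup c_{n-1}(I_-),[M_+]\big\rangle=\int_{W_+}y,\qquad\big\langle b\cup c_{n-1}(I_+),[M_-]\big\rangle=\int_{W_-}y.
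\end{equation}

These two integrals are equal. Indeed, under $TM\cong W_\pm$ the total space of $TM$ is oriented by using the orientation of $M_\pm$ on both base and fibre, and the result does not depend on the sign. Furthermore the maps
\[
X\longmapsto(gX)^{0,1}_\pm+c\,(gX)^{1,0}_\pm,\qquad0\leq c\leq1,
\]
send nonzero vectors to $V\setminus Z$, by~\eqref{split}. So both inclusions $(TM,TM\setminus M)\to(V,V\setminus Z)$ are homotopic to $X\mapsto gX$. Thus the left-hand sides in~\eqref{two} agree. Multiplying by the sign which relates $[M_+]$ to $[M_-]$ gives~\eqref{eq}.

For the last statement, the line bundle $\det L\otimes\det T^*_\CC M$ has a flat $L$-connection, defined by the bracket and the Lie derivative~\cite{ELW}. If $\nabla$ is an ordinary connection on it with curvature $F$, then $a\mapsto\nabla_{\rho(a)}$ differs from the flat $L$-connection by a section $\beta$ of $L^*$, and $\rho^*F=d_L\beta$. So the first Chern class of this bundle pulls back to zero. By~\eqref{split}, that class is $-c_1(I_+)-c_1(I_-)$ in $H^2(M,\CC)$.
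\end{proof}

\begin{example}
For a $4$-manifold of odd type, \eqref{eq} reads $(c_1(I_+)+c_1(I_-))^2=0$. This is Bott's vanishing theorem for the transversely holomorphic foliation considered in~\cite{CN}.
\end{example}

\section{Construction of the examples}\label{sec3}

A \emph{stable complex structure} on $M$ will mean a class $\zeta\in\wt K(M)$ whose realification $\zeta_\RR$ is the reduced class of $TM$. We use the following theorem of Sutherland~\cite{Sut} and Thomas~\cite{Tho}: a closed connected oriented $2n$-manifold has an almost complex structure inducing its orientation if and only if it has a stable complex structure with $\langle c_n(\zeta),[M]\rangle=\chi(M)$. We also recall that for $k\geq1$, complexification $\wt{KO}(S^{8k})\to\wt K(S^{8k})$ is an isomorphism of infinite cyclic groups, so that realification is multiplication by $2$.

\subsection{A manifold of dimension sixteen}\label{sixteen}

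Let $W$ be a compact oriented $7$-connected $16$-manifold bounded by a homotopy sphere. Its stable tangent bundle defines a homomorphism $H_8(W)\to\wt{KO}(S^8)\cong\ZZ$, which is a characteristic vector $\nu$ of the intersection form, and $p_2=\pm6\nu$. By Wall's classification~\cite{Wall}, every unimodular lattice with a characteristic vector arises in this way, and the class of $\partial W$ in the group of homotopy spheres is an additive function of the signature and of $\nu^2$. For the Cayley plane $\mathbb OP^2$ both numbers equal $1$, while $p_2^2=36$ and $p_4=39$~\cite{BH}.

\begin{lemma}\label{N}
There is a closed $7$-connected $16$-manifold $N$ with intersection form $E_8$ and a stable complex structure whose total Chern class is
\[
c(N)=1-6x+120\,\mu,
\]
where $x\in H^8(N,\ZZ)$ satisfies $x\cdot x=2$ and $\mu$ is the orientation class.
\end{lemma}
\begin{proof}
Take the positive definite lattice $E_8$ with $\nu=2x$, for a root $x$. The signature and $\nu^2$ both equal $8$, as they do for the connected sum of eight Cayley planes. So the boundary is the standard sphere, and we attach a disc to obtain $N$. Its signature and $p_2^2$ are eight times those of $\mathbb OP^2$. By the signature theorem the same holds for $p_4$, and so for all Pontryagin numbers.

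Since $\nu$ is even, there is $\zeta\in\wt K(N)$ whose realification agrees with $TN-16$ on the $8$-skeleton. The difference $TN-16-\zeta_\RR$ is $k$ times the pullback of a generator of $\wt{KO}(S^{16})$. Complexify and take the twisted $\hat A$-genus, which is an integer on a spin manifold~\cite{AH}. Since $\ch\,\ol\zeta=\ch\,\zeta$, this gives
\[
\pm k=\hat A(N,T_\CC N-16)-2\hat A(N,\zeta)=8\,\hat A(\mathbb OP^2,T_\CC\mathbb OP^2-16)-2\hat A(N,\zeta).
\]
So $k$ is even, and we may change $\zeta$ on the top cell to make it a stable complex structure. We then have $p_2=2c_4$ and $p_4=c_4^2+2c_8$. Replacing $x$ by $-x$ if necessary, $c_4=-6x$, and $c_8=\tfrac12(312-72)\mu=120\mu$.
\end{proof}

\subsection{Divisibility of characteristic numbers}\label{divis}

Fix $l\geq1$, and let $P=N^l$ with the product stable complex structure. Its top Chern number is $\kappa=120^l$, an odd multiple of $2^{3l}$. For a K-theory class $A$ we write
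\[
s_j(A)=j!\,\ch_j(A),\qquad S(A)=\sum_{j\geq1}s_j(A).
\]
All congruences below are taken in the localization $\ZZ_{(2)}$.

\begin{proposition}\label{div}
For every $A\in K(P)$,
\[
\big\langle c(P)\,S(A),[P]\big\rangle\equiv\big\langle c(P)\,S(A)^2,[P]\big\rangle\equiv0\pmod{4\kappa}.
\]
\end{proposition}
\begin{proof}
First let $A\in\wt K(N)$. Only $s_4(A)$ and $s_8(A)$ can be nonzero, and $y=\ch_4(A)$ is an integral class. The component of $\hat A(N)$ in degree $8$ is $-p_2/1440=x/120$, so $\langle\ch_8(A),[N]\rangle+x\cdot y/120$ is an integer. Abbreviating $\langle c(N)\alpha,[N]\rangle$ to $\langle\alpha\rangle$, we obtain
\[
\langle1\rangle=120,\qquad\langle s_4(A)\rangle=-144\,x\cdot y,\qquad\langle s_8(A)\rangle\in-336\,x\cdot y+8!\,\ZZ.
\]
Consequently, for $A,A'\in\wt K(N)$ and $j,k\geq1$,
\begin{equation}\label{basic}
\langle s_j(A)\rangle\in2^4\ZZ,\qquad\langle S(A)\rangle\in2^5\ZZ,\qquad\langle s_j(A)s_k(A')\rangle\in2^6\ZZ.
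\end{equation}
The second holds because $144+336=480$, and the third because the only nonzero product is $s_4(A)s_4(A')=576\,yy'$.

The group $K(P)$ is spanned by $1$ and by products $A=A_1\boxtimes\dots\boxtimes A_l$ in which each factor is either $1$ or reduced, and at least one is reduced. Since $S$ is additive and $S(1)=0$, it suffices to treat $S(A)$ and $S(A)S(A')$ for such products. We must show that the resulting numbers are divisible by $2^{3l+2}$.

If $A$ has a single reduced factor $A_i$, then $S(A)$ gives $120^{l-1}\langle S(A_i)\rangle$, and~\eqref{basic} applies. In general, $S(A)$ is a sum of monomials $\prod_is_{j_i}(A_i)$ with multinomial coefficients, where the product runs over the reduced factors and all $j_i\geq1$. In each remaining case, therefore, every monomial either involves at least two factors of $P$, or contains two classes $s_j$ from the same factor. By~\eqref{basic}, a factor of $P$ which is not involved contributes $2^3$, one with a single class contributes $2^4$, and one with two classes contributes $2^6$. So every monomial gives a multiple of $2^{3l+2}$.
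\end{proof}

\subsection{The stable complex structures}\label{stable}

Let $X=\CC P^2\#\CC P^2$. Let $h_1,h_2$ be the standard basis of $H^2(X,\ZZ)$, so that $h_1h_2=0$ and $h_1^2=h_2^2$ is the orientation class $\mu_X$. Let $H_i$ be the line bundle with Chern class $h_i$. Put $n=8l+2$, and for $g\geq0$ define
\[
M_{l,g}=(X\times P)\ \#\ g\,(S^3\times S^{2n-3}).
\]
This is a closed, simply connected $2n$-manifold, which we orient like $X\times P$. Since $\chi(X)=4$ and $\chi(N)=10$,
\begin{equation}\label{euler}
\chi(M_{l,g})=4\cdot10^l-2g.
\end{equation}

Write $M=M_{l,g}$. The collapse $M\to X\times P$ is an isomorphism on even cohomology. Both manifolds have torsion-free cohomology, so it is also an isomorphism on $K^0$, and we identify these groups. The reduced tangent bundle of a connected sum is the sum of the pullbacks of those of the summands, and $S^3\times S^{2n-3}$ is stably parallelizable. Hence $\sum_i(2H_i+\ol H_i-3)$ is a stable complex structure on $X$, and adding that of $P$ gives a stable complex structure $\zeta_0$ on $M$ with
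\begin{equation}\label{zeta0}
c(\zeta_0)=(1+h_1+h_2-2\mu_X)\,c(P)=\big(e^{h_1+h_2}-3\mu_X\big)\,c(P).
\end{equation}

\begin{lemma}\label{all}
The stable complex structures on $M$ are exactly the classes
\[
\zeta(A_1,A_2)=\zeta_0+(H_1-\ol H_1)A_1+(H_2-\ol H_2)A_2,\qquad A_1,A_2\in K(P).
\]
\end{lemma}
\begin{proof}
The space $P$ has the homotopy type of a complex whose cells have dimension divisible by $8$. In its Atiyah--Hirzebruch spectral sequence for $KO$, the classes in $H^\bullet(P,\ZZ)$ are permanent cycles, because $KO^{8k+1}(\mathrm{pt})=0$. So $KO^\bullet(P)$ is free over $KO^\bullet(\mathrm{pt})$ on generators of degree zero, and complexification $KO(P)\to K(P)$ is an isomorphism. In particular $\ol A=A$ for all $A\in K(P)$. Thus $(H_i-\ol H_i)A_i=H_iA_i-\ol{H_iA_i}$ has zero realification, and each $\zeta(A_1,A_2)$ is a stable complex structure.

Conversely, let $\xi\in\wt K(M)$ have $\xi_\RR=0$. By the K\"unneth formula,
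\[
\xi=B_0+(H_1-1)B_1+(H_2-1)B_2+(H_1-1)^2B_3,\qquad B_i\in K(P).
\]
Since $\xi+\ol\xi=0$, the components of $\ch\,\xi$ in degrees divisible by $4$ vanish. Hence $B_0=0$ and
\[
\ch\,\xi=h_1\,\ch B_1+h_2\,\ch B_2.
\]
Let $\Sigma_i\subset X$ be a projective line in the $i$-th summand. We may assume that $\Sigma_i\times P$ avoids the discs used in the connected sum, so that it lies in $M$. There $\xi$ restricts to $(H_i-1)B_i$. Regarding $B_i$ as a real class, the realification of this restriction is $(H_i-1)_\RR\,B_i$. Now $(H_i-1)_\RR$ generates $\wt{KO}(S^2)=\ZZ/2$ and $KO^\bullet(P)$ is free, so this product vanishes only if $B_i=2A_i$ for some $A_i$. Then $\xi$ and $\sum_i(H_i-\ol H_i)A_i$ have the same Chern character, and they are equal because $K(M)$ is torsion-free.
\end{proof}

\begin{proposition}\label{cong}
Let $\zeta$ be a stable complex structure on $M$, and write $c_1(\zeta)=u_1h_1+u_2h_2$. Then $u_1,u_2$ are odd, and
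\[
\langle c_n(\zeta),[M]\rangle\equiv\frac{u_1^2+u_2^2-6}{2}\,\kappa,\qquad\langle h_i\,c_{n-1}(\zeta),[M]\rangle\equiv u_i\,\kappa\pmod{8\kappa}.
\]
\end{proposition}
\begin{proof}
Write $\zeta=\zeta(A_1,A_2)$. Since $h_i^3=0$, the class $(H_i-\ol H_i)A_i$ has Chern character $2h_i\,\ch A_i$. Newton's formula $\log c=\sum_{j\geq1}(-1)^{j-1}(j-1)!\,\ch_j$, together with the vanishing of $\ch_j(A_i)$ for odd $j$, shows that its total Chern class is $\exp\big(2h_i(\mathrm{rk}\,A_i+S(A_i))\big)$. Put
\[
u_i=1+2\,\mathrm{rk}\,A_i,\qquad Y_i=u_i+2S(A_i)\in H^\bullet(P).
\]
Multiplying by~\eqref{zeta0}, we get
\[
c(\zeta)=\Big(1+h_1Y_1+h_2Y_2+\tfrac12\big(Y_1^2+Y_2^2-6\big)\mu_X\Big)\,c(P).
\]
So $c_1(\zeta)=u_1h_1+u_2h_2$, and
\begin{equation}\label{exact}
\langle c_n(\zeta),[M]\rangle=\tfrac12\big\langle c(P)(Y_1^2+Y_2^2-6),[P]\big\rangle,\qquad\langle h_i\,c_{n-1}(\zeta),[M]\rangle=\langle c(P)Y_i,[P]\rangle.
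\end{equation}
As $\tfrac12Y_i^2=\tfrac12u_i^2+2u_iS(A_i)+2S(A_i)^2$, both congruences follow from Proposition~\ref{div}.
\end{proof}

\subsection{Nonexistence of structures of odd type}\label{nonexist}

\begin{theorem}\label{main}
Let $l\geq1$ and $k\geq0$ be integers, and put
\[
g=2\cdot10^l+120^l+k\,(8l)!\,.
\]
The closed, simply connected $(16l+4)$-manifold $M_{l,g}$ admits a generalized almost complex structure of odd type. It admits no generalized complex structure of odd type, with respect to any closed $3$-form. For fixed $l$, these manifolds have distinct homotopy types.
\end{theorem}
\begin{proof}
Write $M=M_{l,g}$. By~\eqref{euler},
\[
\chi(M)=-2\kappa-2k\,(8l)!\,,
\]
which proves the last assertion.

\medskip
\noindent{\bf Step 1.} We show that $M$ is almost complex for both orientations. Let $\gamma\in\wt K(P)$ be the class, pulled back from $S^{16l}$, whose Chern character is the orientation class $\mu_P$. Then $S(\gamma)=(8l)!\,\mu_P$, and~\eqref{exact} gives
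\[
\big\langle c_n\big(\zeta(-k\gamma,0)\big),[M]\big\rangle=\chi(M),\qquad\big\langle c_n\big(\zeta(k\gamma,1)\big),[M]\big\rangle=-\chi(M).
\]
The theorem of Sutherland and Thomas applies to $M$ with the first class, and to $M$ with reversed orientation with the second. Since $n$ is even, Lemma~\ref{formal} provides a generalized almost complex structure of odd type.

\medskip
\noindent{\bf Step 2.} Suppose now that $M$ has a generalized complex structure of odd type. Then $I_+$ and $I_-$ induce opposite orientations. Equation~\eqref{eq} is symmetric in them, so we may assume that $[M_\pm]=\pm[M]$. Identify $H^2(M,\ZZ)$ with $\ZZ^2$ using $h_1,h_2$, give it the standard dot product, and put
\[
u=c_1(I_+),\qquad v=c_1(I_-).
\]
The number $(8l)!$ is divisible by $2^{7l}$, hence by $4\kappa$ in $\ZZ_{(2)}$. Therefore
\[
\langle c_n(I_\pm),[M]\rangle=\pm\chi(M)\equiv\mp2\kappa\pmod{8\kappa}.
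\]
By Proposition~\ref{cong}, all entries of $u$ and $v$ are odd, and
\[
u\cdot u\equiv2,\qquad v\cdot v\equiv10\pmod{16}.
\]
The vector $w=\tfrac12(u+v)$ is integral, and $v\cdot v-u\cdot u=4\,w\cdot(w-u)$. Thus
\begin{equation}\label{first}
w\cdot(w-u)\equiv2\pmod4.
\end{equation}

\medskip
\noindent{\bf Step 3.} We apply Theorem~\ref{identity} with $b=u+v$. As the orientations are opposite, it says that
\[
\big\langle(u+v)\cup\big(c_{n-1}(I_+)+c_{n-1}(I_-)\big),[M]\big\rangle=0.
\]
By Proposition~\ref{cong}, the left-hand side is $\kappa\,(u+v)\cdot(u+v+8z)$ for some $z\in\ZZ_{(2)}^2$. Dividing by $4\kappa$,
\begin{equation}\label{second}
w\cdot w+4\,w\cdot z=0.
\end{equation}
So $w_1^2+w_2^2$ is divisible by $4$, which forces $w=2w'$ with $w'\in\ZZ^2$. Equation~\eqref{second} becomes $w'\cdot w'+2\,w'\cdot z=0$, so $w_1'+w_2'$ is even. The entries of $u$ are odd, and hence $w'\cdot u$ is even as well. But then
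\[
w\cdot(w-u)=4\,w'\cdot w'-2\,w'\cdot u\equiv0\pmod4,
\]
which contradicts~\eqref{first}.
\end{proof}

\begin{remark}
For any almost complex structure $I$, the pair $(I,-I)$ has even type and satisfies $c_1(I_+)+c_1(I_-)=0$. So the equation used above never rules out all structures of even type on an almost complex manifold, and we do not know whether the manifolds $M_{l,g}$ carry one. Nor do we know whether $20$ is the lowest dimension greater than four in which Theorem~\ref{main} has an analogue.
\end{remark}

\end{document}
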